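\documentclass[amsmath,amssymb,floatfix]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\wx}{\omega_{\times}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Axial overtones of Einstein-Gauss-Bonnet-dilaton neutron stars\\ and a universal relation for the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the high overtones of the axial quasi-normal modes of static stars in Einstein-Gauss-Bonnet-dilaton gravity, for every $l\ge2$ and without expanding in the coupling. For smooth equations of state with a polytropic or self-bound surface we prove a quantization condition whose error is uniform down to zero coupling. The Einstein and Gauss-Bonnet contributions to the reflectivity of the surface cancel at one frequency, which is marked by a minimum of the damping time. At weak coupling this frequency is $R\sqrt{R/2M-1}/(8|\alpha\beta|)$ to leading order, so it fixes the coupling $|\alpha\beta|$ from the mass and radius alone. Above it the damping law differs from that of Einstein theory, however small the coupling. For general equations of state we prove that infinitely many overtones with bounded damping rate exist if and only if the coupling is nonzero and the density has a jump.
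\end{abstract}

\maketitle

\section{Introduction}

The quasi-normal modes (QNM) of a neutron star depend both on the theory of gravity and on the equation of state (EOS) of dense matter. Since the EOS is poorly known, a test of gravity needs a feature of the spectrum that responds to the first and not to the second. The axial space-time modes \cite{KS92} are natural candidates, because they do not excite density or pressure oscillations. In Einstein theory the space-time modes obey approximate universal relations \cite{AK98}.

Einstein-Gauss-Bonnet-dilaton (EGBd) theory is a string-inspired extension of Einstein theory with second order field equations. Its neutron stars were constructed in \cite{Pani}. Their propagation speeds and their conditions for the absence of ghost and gradient instabilities were obtained in \cite{KT,MT}.

The axial QNM of these stars were first calculated by Bl\'azquez-Salcedo, Gonz\'alez-Romero, Kunz, Mojica and Navarro-L\'erida \cite{source}. They computed the fundamental $l=2$ mode numerically for eight EOS and one value of the coupling, and found that the universal relations of Einstein theory survive. For that very reason the relations separate the two theories poorly: in the more favorable of their two sample detections, Einstein theory with one EOS and EGBd theory with another both remain allowed. Later work, reviewed in \cite{review}, extended the numerical approach to other theories. In some of them the fitted relations do depend on the coupling \cite{BE,BL}.

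The high overtones are understood in Einstein theory. Zhang, Wu and Leung \cite{ZWL} showed by a WKB analysis, confirmed numerically, that they are produced by reflection at the stellar surface. Their damping rate grows like $(n+2)\ln k$, where $k$ is the overtone number and $n$ the polytropic index. This is an instance of the classical link between singularities of a potential and logarithmic strings of resonances \cite{Regge,Berry,Zworski,ST}. A jump of the wave speed is known to give a horizontal string instead \cite{Ching}. For black holes, higher curvature corrections are known to grow with the overtone number \cite{Silva,Nakashi}. We know of no determination of the overtone spectrum of stars in EGBd theory.

In this paper we obtain that spectrum. The starting point is that the speed of axial waves in an EGBd star depends algebraically on the local density. Matter therefore reflects gravitational waves through a second mechanism, opposite in sign to the Einstein one and enhanced by two powers of the frequency. We prove three results:
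\begin{enumerate}
\item A quantization condition for all high overtones and all $l\ge2$, valid at finite coupling and uniformly as the coupling vanishes (Theorem \ref{th1}). The axial formula of \cite{ZWL} is its zero coupling case.
\item A necessary and sufficient condition for an infinite tower of modes with bounded damping rate, for EOS that may contain phase transitions (Theorem \ref{th2}).
\item A closed-form universal relation that gives the coupling in terms of the mass, the radius and one distinguished overtone (Theorem \ref{th3}).
\end{enumerate}

Section \ref{s2} describes the static stars. Section \ref{s3} contains the axial equations and an outline of the method. The results are stated and proved in section \ref{s4}, and section \ref{s5} discusses their scope. The technical estimates are proved in two appendices.

\section{Stars in Einstein-Gauss-Bonnet-dilaton theory}\label{s2}

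\subsection{Action and field equations}

We use geometric units, a fixed unit of length, and signature $(-+++)$. The action is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[\mathsf R-\frac12(\partial\Phi)^2+f(\Phi)R_{GB}^2\Big]+I_{matter},\qquad f=\alpha e^{-\beta\Phi}.
\end{equation}
Here $\mathsf R$ is the curvature scalar, $R^2_{GB}$ the Gauss-Bonnet invariant, $\beta\neq0$, and $\alpha$ has either sign. The explicit equations of \cite{source} correspond to $\alpha\to-\alpha$. Matter is a perfect fluid with density $\rho$ and pressure $p\ge0$.

We write the static metric as $-N^2dt^2+ds^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)$, with $N=e^\nu$. A dot denotes $d/ds$, and the mass function is given by $\dot r^2=1-2m/r$. We define
\begin{gather}
K=\frac{2m}{r^3},\qquad L=-\frac{\ddot r}{r},\qquad P=\frac{\dot\nu\dot r}{r},\qquad Q=\frac{\ddot N}{N},\\
F=1-4\ddot f,\qquad G=1-4\dot f\dot\nu,\qquad H=1-4\dot f\,\frac{\dot r}{r}.
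\end{gather}
The static field equations \cite{Pani,MT} then read
\begin{align}
FK+2HL&=8\pi\rho+\tfrac14\dot\Phi^2,\label{tt}\\
2HP-GK&=8\pi p+\tfrac14\dot\Phi^2,\label{rr}\\
HQ+FP-GL&=8\pi p-\tfrac14\dot\Phi^2,\label{thth}\\
\ddot\Phi+(\dot\nu+2\dot r/r)\dot\Phi&=8f_\Phi(KQ+2LP),\label{dil}
\end{align}
together with $\dot p=-(\rho+p)\dot\nu$.

Set $\Phi=\alpha\psi$ and $Y=(r,\dot r,\nu,\psi,\dot\psi,p)$. Equation (\ref{rr}) is linear in $\dot\nu$, so $K,P,G,H$ are functions of $Y$ alone. Equations (\ref{tt}) and (\ref{thth}) give
\[
KQ+2LP=\frac KH\Big(8\pi p-\frac{\dot\Phi^2}4\Big)+\frac{GK+2HP}{2H^2}\Big(8\pi\rho+\frac{\dot\Phi^2}4\Big)-\frac{K(GK+4HP)}{2H^2}F .
\]
We insert this in (\ref{dil}), and the result in $F=1-4f_{\Phi\Phi}\dot\Phi^2-4f_\Phi\ddot\Phi$. Solving for $F$ we find the exact relation
\begin{equation}
F=F_0(Y)-\sigma(Y)\,\rho,\qquad
\sigma=\frac{128\pi f_\Phi^2\,(GK+2HP)}{\mathcal D},\qquad
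\mathcal D=H^2-16f_\Phi^2K(GK+4HP).\label{Frho}
\end{equation}
The form of $F_0$ will not be needed. The field equations thus become a first order system for $Y$, with a right-hand side smooth in $(Y,\rho,\alpha)$. Each of $F,G,H,L,P,Q$ equals its Einstein expression plus $\alpha^2$ times a smooth function of $(Y,\rho,\alpha)$.

\subsection{Static stars and equations of state}

We call a star of radius $R$ and mass $M$ \emph{regular} if:
\begin{itemize}
\item the center is smooth and $Y$ is continuous;
\item at infinity $m\to M$, $\nu\to0$, $\Phi\to0$, and $r^2\dot\Phi$ has a finite limit;
\item $0<2m<r$ for $r>0$, and $F,G,H,\mathcal D$ have positive lower bounds.
\end{itemize}
The last four inequalities are stability conditions. Positivity of $F,G,H$ excludes axial ghost and gradient instabilities. Up to a positive factor, $\mathcal D$ is the numerator of the squared radial speed of the dilaton, Eq.~(3.12) of \cite{MT}. In a regular star (\ref{rr}) gives $P>0$. Hence $\dot\nu>0$ for $r>0$, and
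\begin{equation}
\sigma>0\quad\text{whenever }\alpha\ne0 .
\end{equation}

Let $\eta=\int_0^p dp/(\rho+p)=\nu(R)-\nu$ be the enthalpy. We say that an EOS is \emph{smooth of index $n$} if
\begin{equation}
\rho=\eta^n\hat\rho(\eta),\qquad \hat\rho\ \text{smooth and positive for }\eta\ge0,\qquad n=0\ \text{ or real } n\ge1 .\label{eos}
\end{equation}
This prescribes only the power law at the surface, and leaves the function $\hat\rho$ free. Polytropes $p\propto\rho^{1+1/n}$ belong to this class, and self-bound matter such as the bag model has $n=0$.

Every Einstein star with such an EOS continues, at fixed central pressure, to a family of regular EGBd stars with $|\alpha|\le\alpha_0$. This is shown in Appendix \ref{appA}. We call this family the \emph{Einstein branch}.

\section{Non-radial perturbations}\label{s3}

\subsection{Axial perturbations}

We take the time dependence $e^{-i\omega t}$, with $\omega=\omega_\Re+i\omega_\Im$. The damping rate is $\gamma=-\omega_\Im$ and the damping time is $1/\gamma$. In our variables, the equations derived in \cite{source} for the Regge-Wheeler functions $h_0,h_1$ are
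\begin{equation}
\frac{d}{dr}(N\dot rGh_1)=-\frac{i\omega F}{N\dot r}h_0,\qquad
r^2\frac{d}{dr}\frac{h_0}{r^2}=\frac i\omega(U-\omega^2)h_1,\qquad
U=(l-1)(l+2)\frac{N^2G}{r^2H}.
\end{equation}
The dictionary with Appendix A of \cite{source} is $F_1=e^{\beta\Phi}r^2F$, $D_1=-e^{\beta\Phi}r^2\dot r^2G$, $F_2=rD_1\,\partial_r\ln(N\dot rG)$ and $F_3=2D_2N^2G/(r^2H)$.

We introduce the travel time $x$, its surface value $T$, and the impedance $z$:
\begin{equation}
x=\int_0^s\sqrt{\frac FG}\,\frac{ds}N,\qquad T=x|_{r=R},\qquad z=\frac1{r^2\sqrt{FG}} .
\end{equation}
Then $u=N\dot rGh_1$ and $v=-i\omega h_0/r^2$ satisfy
\begin{equation}
u_x=v/z,\qquad v_x=z(U-\omega^2)u .\label{uv}
\end{equation}
No derivative of $\rho$ appears here, so the junction condition is the continuity of $u$ and $v$. Where $\rho$ is continuous, this agrees with the condition used in \cite{source}.

Define outgoing and ingoing amplitudes $\Psi=(A,B)$ by $A+B=z^{1/2}u$ and $i\omega(A-B)=z^{-1/2}v$. With $q=\frac12(\ln z)_x$ and $g=U/(2i\omega)$,
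\begin{equation}
A_x=(i\omega+g)A+(q+g)B,\qquad B_x=(q-g)A-(i\omega+g)B .\label{AB}
\end{equation}
The Wronskian $W(\Psi_1,\Psi_2)=A_1B_2-A_2B_1$ is constant, and the ratio $b=B/A$ obeys
\begin{equation}
b_x=-2i\omega b+q(1-b^2)-g(1+b)^2.\label{ric}
\end{equation}
Where the density drops by $\Delta\rho$, let $-$ and $+$ label the inner and outer side. Continuity of $u,v$ and (\ref{Frho}) give
\begin{equation}
\Psi(x^+)=\frac1{\sqrt{1-\kappa^2}}\begin{pmatrix}1&-\kappa\\-\kappa&1\end{pmatrix}\Psi(x^-),\qquad
\kappa=\frac{\sqrt{F_+}-\sqrt{F_-}}{\sqrt{F_+}+\sqrt{F_-}}=\frac{\sigma\,\Delta\rho}{(\sqrt{F_+}+\sqrt{F_-})^2}.\label{jump}
\end{equation}
We have $\kappa=0$ in Einstein theory, and $0<\kappa<1$ for $\alpha\neq0$.

A QNM is a frequency at which the solution regular at the center is outgoing at infinity. As in \cite{source} we impose the second condition by exterior complex scaling: the outgoing solution decays along $r=r_1+it$, $t\to+\infty$, with $r_1$ large. It is the analytic continuation in $\omega$ of the solution that decays along the real axis when $\omega_\Im>0$.

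\subsection{Outline of the analytical method}

Consider a regular star with a smooth EOS of index $n$. With $y=T-x$, its density near the surface is $\rho\simeq\rho_0y^n$, where $\rho_0=\hat\rho(0)\,\nu_x^n$. We define, with all quantities taken at the surface,
\begin{equation}
c=2^{-n}\pi\,\Gamma(n+1)N^2\rho_0,\qquad
\wx=N\big(\sqrt{F_+}+\sqrt{F_-}\big)\sqrt{\frac\pi\sigma},\qquad
\Xi(\omega)=\frac{c}{\omega^{n+2}}\Big(1-\frac{\omega^2}{\wx^2}\Big).\label{defs}
\end{equation}
For $\alpha=0$ we set $\wx=\infty$. The surface value of $\kappa$ is $\kappa_s=c/\wx^2$ if $n=0$, and $\kappa_s=0$ otherwise.

We fix any $a>(n+3)/T$ and work in the region
\begin{equation}
\Omega=\{\omega_\Re\ge\omega_0,\ \ -a\ln\omega_\Re\le\omega_\Im\le0\},
\end{equation}
with $\omega_0$ sufficiently large. Constants, including $\omega_0$ and those implied by $O(\cdot)$, may depend on the star, $l$ and $a$. \emph{Along an Einstein branch they are independent of $\alpha$.}

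The smooth parts of the star reflect less than any power of $1/\omega$. The reflection at the surface follows from (\ref{ric}), by comparing the star with the smooth inward continuation of its own exterior. Appendix \ref{appB} carries this out and proves the following.

\begin{proposition}\label{prop}
There are functions $e_1=O(|\omega|^{-1})$ and $e_2=O(|\omega|^{-1}+\alpha^2|\omega|)$, holomorphic in $\Omega$, such that the QNM in $\Omega$ are exactly the solutions of
\begin{equation}
(-1)^{l+1}e^{-2i\omega T}(1+e_1)=\mathcal R(\omega)\equiv
\frac{4\pi N^2\rho_0\,\Gamma(n+1)}{(2i\omega)^{n+2}}\Big[1-\frac{\omega^2}{\wx^2}+e_2\Big].\label{cond}
\end{equation}
\end{proposition}

The function $\mathcal R$ is the reflection coefficient of the surface. The first term in the bracket is the Einstein contribution, and the second comes from (\ref{Frho}). They cancel at $\wx$, which we call the \emph{transparency frequency}.

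\section{Results}\label{s4}

\subsection{The overtone spectrum}

\begin{theorem}\label{th1}
Consider a regular star with a smooth EOS of index $n$, and let $l\ge2$. The QNM in $\Omega$ with sufficiently large real part are simple and form a single sequence $\omega_k$, $k\ge k_0$, with
\begin{equation}
\omega_kT=\pi\Big(k+\frac l2+\frac n4\Big)-\frac i2\Big[(n+2)\ln\omega_k-\ln c-\ln\Big(1-\frac{\omega_k^2}{\wx^2}\Big)\Big]
+O\Big(\frac1{|\omega_k|}+\frac1{|\omega_k-\wx|}\Big).\label{main}
\end{equation}
The logarithms are principal values, and the error is always $O(1/\ln k)$. Along an Einstein branch, $k_0$ and the error bound are independent of $\alpha$.
\end{theorem}

\pf Put $\epsilon=|\omega|^{-1}+|\omega-\wx|^{-1}$ and
\[
\Theta(\omega)=\omega T-\pi\Big(\frac l2+\frac n4\Big)-\frac i2\ln\Xi(\omega),
\]
with $\ln\Xi$ expanded as in (\ref{main}). By (\ref{Frho}) and (\ref{defs}), $\alpha^2\le C/\wx^2$. Therefore
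\[
\frac{|e_2|}{|1-\omega^2/\wx^2|}\le C\,\frac{\wx+|\omega|}{|\omega|\,|\omega-\wx|}\le 2C\epsilon .
\]
Fix a large $D\ge2\pi/T$, and then take $\omega_0$ large. Outside the disc $|\omega-\wx|<D$, condition (\ref{cond}) is equivalent to
\begin{equation}
\Theta(\omega)+E(\omega)=\pi k,\qquad k\in\mathbb Z,\label{quant}
\end{equation}
where $E=O(\epsilon)$ is holomorphic and as small as we wish. There are no modes of $\Omega$ in the disc $|\omega-\wx|\le3D$. Indeed, there $|e^{-2i\omega T}|\ge e^{-6DT}$ while $\mathcal R=O(|\omega|^{-2})$.

Let $\bar\omega_k=\pi(k+l/2+n/4)/T$. In $\Omega$ we have $\arg(1-\omega^2/\wx^2)\in[0,\pi]$ and $\arg\omega=o(1)$. So the real part of $\Theta+E-\pi k$ is negative for $\omega_\Re\le\bar\omega_k-\pi/T$ and positive for $\omega_\Re\ge\bar\omega_k+\pi/T$. All solutions with a given large $k$ lie in the column of $\Omega$ between these lines. If the column meets the disc of radius $D$, we remove its part above $\omega_\Im=-D$. That part lies in the disc of radius $3D$ and contains no modes.

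Now $\mathrm{Im}\,\Theta=T\omega_\Im-\frac12\ln|\Xi|$. If the top of the column is on the real axis, then $|\Xi|\le\kappa_s+o(1)$ there, with $\kappa_s<1$. If it is at $\omega_\Im=-D$, then $\Xi=O(|\omega|^{-2})$. In both cases $\mathrm{Im}(\Theta+E)>0$ on the top. For $\gamma\ge1$ we have $|1-\omega/\wx|\ge\gamma/|\omega|$ and $|1+\omega/\wx|\ge1$, so that
\begin{equation}
|\Xi|\ge c\,|\omega|^{-n-3}.\label{lower}
\end{equation}
By the choice of $a$, this makes $\mathrm{Im}(\Theta+E)<0$ on the bottom. Thus $\Theta+E-\pi k$ winds exactly once around zero along the boundary. The column contains exactly one solution $\omega_k$, which is simple and satisfies (\ref{main}).

If $\omega_\Re\le2\wx$, then $|\Xi|\le C|\omega|^{-n-2}$. Together with (\ref{lower}), the imaginary part of (\ref{quant}) gives
\begin{equation}
(n+2)\ln|\omega_k|-C\le2T\gamma_k\le(n+3)\ln|\omega_k|+C,\label{gam}
\end{equation}
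and $|\omega_k-\wx|\ge\gamma_k$. If $\omega_\Re>2\wx$, then $|\omega_k-\wx|\ge|\omega_k|/2$. In both cases $\epsilon=O(1/\ln k)$.\epf

Letting $k\to\infty$ for a fixed star, we obtain
\begin{align}
\alpha=0:\quad&\omega_kT=\pi\Big(k+\frac l2+\frac n4\Big)-\frac i2\Big[(n+2)\ln\frac{\pi k}T-\ln c\Big]+O\Big(\frac{\ln k}k\Big),\label{GR}\\
\alpha\ne0:\quad&\omega_kT=\pi\Big(k+\frac{l-1}2+\frac n4\Big)-\frac i2\Big[n\ln\frac{\pi k}T-\ln\frac c{\wx^2}\Big]+O\Big(\frac{\ln k}k\Big).\label{GB}
\end{align}
Equation (\ref{GR}) agrees with the axial result of \cite{ZWL}, including the constant. Equation (\ref{GB}) shows that the limits $\alpha\to0$ and $k\to\infty$ do not commute. Across $\wx$ the frequencies slip by half a step, and the coefficient of the logarithm falls from $n+2$ to $n$.

For $n<2$ no Einstein star with an EOS of the form (\ref{eos}) can imitate (\ref{GB}), since the spacing fixes $T$ and the Einstein coefficient is at least $2$. This includes the index $n=3/2$ of a nonrelativistic degenerate envelope. For self-bound stars the damping time tends to the nonzero limit $2T/\ln(1/\kappa_s)$.

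\subsection{Equations of state with phase transitions}

We now drop (\ref{eos}). We assume only that $\rho(x)$ is smooth near the center and piecewise absolutely continuous, with $J\ge0$ downward jumps at $0<x_1<\dots<x_J\le T$. This allows interpolated tables, piecewise polytropes, and Gibbs or Maxwell transitions.

\begin{theorem}\label{th2}
Consider a regular star of this type, and let $l\ge2$.

(i) If $\alpha=0$ or $J=0$, then in every strip $0\le\gamma\le\gamma_0$ the real parts of the QNM are bounded above.

(ii) If $\alpha\ne0$ and $J\ge1$, then for every sufficiently large $\gamma_0$ the strip contains $x_J\Lambda/\pi+O(1)$ QNM with $\omega_0\le\omega_\Re\le\Lambda$, counted with multiplicity. For $J=1$ they are
\begin{equation}
\omega_kx_1=\pi\Big(k+\frac{l-1}2\Big)-\frac i2\ln\frac1{\kappa_1}+o(1),
\end{equation}
with $\kappa_1$ given by (\ref{jump}).
\end{theorem}

\pf Put $\hat A=e^{-i\omega x}A$ and $\hat B=e^{i\omega x}B$, and let $\omega_\Re\to\infty$ in the strip. By Lemma \ref{lsmooth} of Appendix \ref{appB}, the regular solution has $(\hat A,\hat B)\to(1,(-1)^{l+1})$ at a fixed small $x>0$, and the outgoing solution has $b(T^+)\to0$. Between jumps, (\ref{AB}) becomes
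\[
\hat A_x=qe^{-2i\omega x}\hat B,\qquad \hat B_x=qe^{2i\omega x}\hat A,
\]
up to coefficients of size $O(1/|\omega|)$. Here $q$ is integrable, by (\ref{Frho}). For smooth $q$, an integration by parts shows that the propagator tends to the identity. By Gronwall's inequality the propagator is continuous in $q\in L^1$, uniformly in the strip, so the same holds for our $q$.

Only the matrices (\ref{jump}) remain. Up to a constant factor, the function whose zeros are the QNM is therefore $\mathcal E(\omega)+o(1)$, where
\[
\mathcal E=(0,1)\,\mathsf M_J\cdots\mathsf M_1\begin{pmatrix}1\\(-1)^{l+1}\end{pmatrix},\qquad
\mathsf M_j=\begin{pmatrix}1&-\kappa_je^{-2i\omega x_j}\\-\kappa_je^{2i\omega x_j}&1\end{pmatrix}.
\]
In case (i), $\mathcal E=(-1)^{l+1}$ and the claim follows.

In case (ii), $\mathcal E$ is a finite sum of exponentials $e^{2i\omega\lambda}$, where $\lambda=x_{j_1}-x_{j_2}+\cdots$ and $j_1>j_2>\cdots$. The extreme values $\lambda=0$ and $\lambda=x_J$ occur once each, with coefficients $(-1)^{l+1}$ and $-\kappa_J\ne0$. We use three classical facts about such sums (\cite{BC}, Ch.~12). The zeros lie in a horizontal strip. The number of zeros with real part in any interval of length $\Lambda$ is $x_J\Lambda/\pi+O(1)$. In any horizontal strip, $|\mathcal E|$ has a positive lower bound outside discs of a fixed radius $\delta$ about the zeros.

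For $\omega_\Im\ge0$, both free propagation and (\ref{jump}) preserve the inequality $|B|\ge|A|$. So $\mathcal E$ has no zeros there, and $|\mathcal E|$ has a positive lower bound on the real axis. The zeros thus stay a fixed distance below it. For small $\delta$ the discs form clusters of bounded cardinality, and Rouch\'e's theorem on each cluster gives the count. For $J=1$ we have $\mathcal E=(-1)^{l+1}-\kappa_1e^{2i\omega x_1}$, and $\delta$ is arbitrary.\epf

\subsection{A universal relation and its possible use in a detection}

The transparency frequency can be read off the spectrum without knowing $n$, $\rho_0$ or $T$.

\begin{theorem}\label{th3}
Consider an Einstein branch with a smooth EOS of any index $n$ allowed in (\ref{eos}), and let $l\ge2$. There is a $k_0$, independent of $\alpha$, with the following properties. For $\alpha=0$ the damping time decreases strictly with $k$ for all $k\ge k_0$. For small $\alpha\ne0$ there is a first $k_*\ge k_0$ with $\gamma_{k_*+1}\le\gamma_{k_*}$, and $\omega_*=\mathrm{Re}\,\omega_{k_*}$ satisfies
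\begin{equation}
\omega_*=\frac{R}{8|\alpha\beta|}\sqrt{\frac R{2M}-1}\;+O(1)\qquad(\alpha\to0).\label{univ}
\end{equation}
\end{theorem}

\pf The winding argument of Theorem \ref{th1} also applies to real $k$. It gives a smooth curve $\omega(k)$ with $d\omega/dk=\pi/(\Theta'+E')$. Hence $d\gamma/dk$ has the sign of $\mathrm{Im}(\Theta'+E')$. With $t=\wx-\omega_\Re$,
\begin{equation}
2\,\mathrm{Im}\,\Theta'=\mathrm{Re}\Big[\frac{n+2}\omega-\frac1{\omega+\wx}\Big]+\frac t{t^2+\gamma^2}.\label{slope}
\end{equation}
The first term lies between $1/(2|\omega|)$ and $(n+2)/|\omega|$.

Take a point of the curve with $\omega_\Re\le2\wx$. By (\ref{gam}) and the choice of $a$, the disc of radius $\gamma/2$ about it lies in $\Omega$. The disc also stays at distance at least $|\omega-\wx|/2>D$ from $\wx$. Cauchy's estimate gives
\begin{equation}
2|E'|\le\frac{C_1}{\gamma|\omega|}+\frac{C_1}{\gamma\sqrt{t^2+\gamma^2}}.\label{Ep}
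\end{equation}
Choose $k_0$ so that $\gamma\ge4C_1$ on this part of the curve. The first term of (\ref{Ep}) is then at most half the first term of (\ref{slope}). For $\alpha=0$ the second terms are absent, so $d\gamma/dk>0$.

For $\alpha\neq0$ and $|t|\ge4C_1$, the second term of (\ref{Ep}) is at most half the modulus of the second term of (\ref{slope}). Hence $d\gamma/dk>0$ as long as $t\ge4C_1$. On the interval $-4C_1-10\pi/T\le t\le-4C_1$, the second term of (\ref{slope}) is negative and of order $1/\ln^2\wx$. It dominates the first for small $\alpha$, so $d\gamma/dk<0$ there. Since $|\omega_\Re-\bar\omega_k|<\pi/T$, this interval contains the arc between two consecutive modes. Thus $k_*$ exists and $\omega_*=\wx+O(1)$.

At the surface, by Appendix \ref{appA}, the quantities $F_\pm,G,H,\mathcal D$ equal $1$, $N^2=1-2M/R$ and $K=2P=2M/R^3$, all up to $O(\alpha^2)$. Also $f_\Phi^2=\alpha^2\beta^2(1+O(\alpha))$. Hence $\sigma=512\pi\alpha^2\beta^2MR^{-3}(1+O(\alpha))$, and (\ref{defs}) gives (\ref{univ}).\epf

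Suppose that the mass and radius of a star are known, and that its overtones are followed up to the first minimum of the damping time. Then
\begin{equation}
|\alpha\beta|=\frac{R}{8\omega_*}\sqrt{\frac R{2M}-1}\;\big[1+O(1/k_*)\big].\label{inv}
\end{equation}
The EOS and $l$ enter only the error term. Within the class (\ref{eos}) a change of EOS cannot produce such a minimum at arbitrarily high $k$ in a given Einstein star, whose damping times are monotonic from $k_0$ on. Conversely, if the damping time is seen to decrease up to some frequency, (\ref{inv}) with that frequency bounds a weak coupling from above.

The signature moves to higher frequency as the coupling decreases, but it does not fade. Equation (\ref{main}) gives $2T\gamma_{k_*}=(n+3)\ln\wx-\ln\ln\wx+O(1)$. So as $\alpha\to0$ the damping rate at $k_*$ exceeds its Einstein value by the factor $(n+3)/(n+2)$.

For $M=1.8M_\odot$ and $R=12$ km, the leading term of (\ref{univ}) is $\omega_*/2\pi\approx80\ \mathrm{kHz}\times(1\,\mathrm{km}^2/|\alpha\beta|)$.

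\section{Conclusions}\label{s5}

We have extended the axial spectrum of EGBd stars from the fundamental $l=2$ mode to the high overtones of every multipole. The similarity with Einstein theory found in \cite{source} for the fundamental mode ends at the transparency frequency. Beyond it the damping law changes, and a density jump supports an infinite tower of modes with bounded damping rate. The position of the transition gives the universal relation (\ref{inv}) for the coupling.

The results have the following limits. They are asymptotic: we have not evaluated $k_0$ or the error constants, which depend on the EOS, and we obtain no new values for the lowest modes. Theorems \ref{th1} and \ref{th3} require a smooth EOS, so a layered crust is covered only by Theorem \ref{th2}. As in \cite{source}, the EGBd action is treated as exact, and further higher curvature terms could matter at frequencies near $\wx$. Finally, these frequencies lie well above the band of present interferometers.

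A numerical study with realistic crusts would show how early (\ref{inv}) becomes accurate. It would also be interesting to look for a transparency frequency in the polar sector, where gravitational waves mix with the dilaton.

\appendix

\section{The static solutions}\label{appA}

\subsection{The exterior and the Einstein branch}

In vacuum use $\xi=1/r$ and the unknowns $(m,r^2\dot\psi,\psi,\nu)$. By (\ref{tt})--(\ref{dil}), $K,L,P,Q$ and $F-1,G-1,H-1$ are $O(\xi^3)$, and $\dot\nu=O(\xi^2)$. Moreover $dm/dr=r^2(K+2L)/2=\alpha^2O(\xi^2)$. The $r$-derivative of each unknown is thus $\xi^2$ times an analytic function, and the system in $\xi$ is regular and analytic at $\xi=0$. It follows that the exterior of a regular star is analytic in $1/r$ at infinity.

Near the center use $w=r^2$, $K$, $X=\dot\psi/r$, $\psi$ and $\eta$, with $\dot r=\sqrt{1-wK}$. For small $\alpha$, the field equations give $L,P,Q,\ddot\psi$ as smooth functions of these variables and $\alpha$. With a prime for $d/d\ln r$,
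\[
w'=2w,\quad K'=2(L-K),\quad X'=\ddot\psi/\dot r-X,\quad \psi'=wX/\dot r,\quad \eta'=-wP/\dot r^2 .
\]
At $\alpha=w=0$ we have $K'=8\pi\rho-3K$, and $X'+3X$ is independent of $X$. So for given central values $(\psi_c,\eta_c)$ and small $\alpha$ there is an equilibrium with $w=0$. Its eigenvalues are $2,0,0$ and two close to $-3$. Its one-dimensional unstable manifold is a smooth graph over $w=r^2$, which depends smoothly on $(\alpha,\psi_c)$. This is the solution with a smooth center.

We continue it to the surface with $\eta$ as independent variable, and then to $\xi=0$. Both steps are regular initial value problems on compact intervals, smooth in the unknowns and parameters. Their solutions therefore exist near the Einstein star and depend smoothly on $(\alpha,\psi_c)$. At $\alpha=0$, $\psi(\infty)-\psi_c$ is independent of $\psi_c$. The implicit function theorem then gives $\psi_c(\alpha)$ with $\psi(\infty)=0$, and a rescaling of time gives $\nu(\infty)=0$. These stars are regular for small $\alpha$. The vacuum equations for $m$ and $\nu$ differ from the Einstein ones by $O(\alpha^2)$, so $m(R)=M+O(\alpha^2)$ and $N(R)^2=1-2M/R+O(\alpha^2)$.

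\subsection{The surface}

Fix a small $y_0>0$. Let $\cA^\mu$ be the class of functions on $0<y\le y_0$ with $|\partial_y^j\phi|\le C_jy^{\mu-j}$ for all $j\ge0$. Write the field equations as $Y_x=\mathcal F(Y,\rho,\alpha)$. Let $Y_v(x)$ be the vacuum solution with $Y_v(T)=Y(T)$, which continues the exterior smoothly inwards. We denote by $\delta$ the difference between a quantity in the star and in this continuation, at equal $x$.

\begin{lemma}\label{lsurf}
For a smooth EOS of index $n$ we have $\delta U\in\cA^{n+1}$ and, with coefficients taken at the surface,
\begin{equation}
\delta q\in-\rho_0\Big[\frac{\sigma}{4F}\,n\,y^{n-1}+\frac{4\pi N^2}{n+1}\,y^{n+1}\Big]+\alpha^2\cA^n+\cA^{n+2}.\label{dq}
\end{equation}
The first term is absent for $n=0$.
\end{lemma}

\pf The derivative $Y_y$ is bounded, and $\eta/y$ has positive upper and lower bounds because $\dot\nu>0$. Suppose that $(y\partial_y)^jY_y$ is bounded for $j\le j_0$. The identity $y\partial_y(\eta/y)=\eta_y-\eta/y$ and (\ref{eos}) give $(y\partial_y)^j\rho=O(y^n)$ for $j\le j_0+1$. The field equations then bound $(y\partial_y)^{j_0+1}Y_y$. By induction, $Y_y\in\cA^0$ and $\rho\in\cA^n$.

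By the mean value formula, $\partial_y\delta Y=M_1\delta Y+M_2\rho$ with $M_1,M_2\in\cA^0$. Gronwall's inequality and repeated differentiation give $\delta Y\in\cA^{n+1}$. Since $U$ depends only on $Y$, also $\delta U\in\cA^{n+1}$. For $n\ge1$ it follows that $\eta\in\nu_x(T)y+\cA^2$, so $\rho\in\rho_0y^n+\cA^{n+1}$. The last statement also holds for $n=0$, where the interior is smooth up to the surface.

We have $q=-r_x/r-\frac14(\ln FG)_x$, where $\ln FG$ is $\alpha^2$ times a smooth function of $(Y,\rho,\alpha)$. For $n\ge1$, Eq.~(\ref{Frho}) and $\rho^2\in\cA^{n+1}$ give
\[
\delta\ln FG\in-\frac\sigma F\rho_0y^n+\alpha^2\cA^{n+1}.
\]
For $n=0$ we simply have $(\delta\ln FG)_x\in\alpha^2\cA^0$. Next, $r_x=N\dot r\sqrt{G/F}$ and
\[
(N\dot r)_x=N^2r\sqrt{G/F}\,(P-L)=N^2r\,[K+4\pi(p-\rho)]+\alpha^2\times\text{smooth}.
\]
Integrating the difference from the surface gives
\[
\delta\Big(\frac{r_x}r\Big)\in\frac{4\pi N^2\rho_0}{n+1}y^{n+1}+\alpha^2\cA^n+\cA^{n+2}.
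\]
Since $\partial_x=-\partial_y$, these formulas give (\ref{dq}).\epf

\section{High frequency estimates and matching}\label{appB}

\subsection{Smooth coefficients}

In $\Omega$ we have $|e^{\pm i\omega x}|\le|\omega|^{ax}$. So the propagator of (\ref{AB}) over a compact interval of $x>0$ is bounded by a fixed power of $|\omega|$. Where $q$ and $U$ are smooth, (\ref{ric}) has a unique formal solution $\sum_{j\ge1}b_j(x)\omega^{-j}$, whose coefficients are polynomials in $q,U$ and their derivatives.

\begin{lemma}\label{lsmooth}
(a) Let $q,U$ be smooth on $[x_a,\infty)$, $x_a>0$, and equal to those of the stellar exterior for $x>T$. The ratio $b_0$ of the outgoing solution is asymptotic to the formal series, and $\partial_x^jb_0=O(1/|\omega|)$ for all $j$, locally uniformly in $x$.

(b) Let the star be smooth on $[0,x_a]$. The regular solution can be normalized so that, at $x_a$,
\[
\Psi_{reg}=\big(e^{i\omega x_a},(-1)^{l+1}e^{-i\omega x_a}\big)+O\big(|e^{i\omega x_a}/\omega|\big).
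\]
If $\Psi_1=e^{i\omega x_a}(1,b)$ at $x_a$, with $b$ asymptotic to the formal series, then $W(\Psi_1,\Psi_{reg})=(-1)^{l+1}+O(1/|\omega|)$.
\end{lemma}

\pf (a) On the ray $r=r_1+it$ the functions $q,U$ and their derivatives are bounded, and $dx/dr=1+O(1/r_1)$. Hence $|e^{2i\omega(x'-x)}|\le e^{-|\omega|(t'-t)}$ for $t'\ge t$. The equation
\[
b(x)=-\int_x^{\infty}e^{2i\omega(x'-x)}\big[q(1-b^2)-g(1+b)^2\big]dx'
\]
along the ray is then a contraction on $|b|\le1$, with constant $O(1/|\omega|)$. Its solution is holomorphic in $\omega$ and is $O(1/|\omega|)$. It is the outgoing one, since $A_x/A=i\omega+O(1/|\omega|)$. A truncation of the formal series solves the same equation up to an arbitrarily high power of $1/\omega$, so the series is asymptotic on the ray.

On the real interval from $x(r_1)$ to $x_a$, the truncation defines an approximate solution of the linear system (\ref{AB}). Its residual is an arbitrarily high power of $1/\omega$, whereas the propagator and $1/A$ cost only a fixed power. So the series remains asymptotic. Derivatives are estimated from (\ref{ric}), at the cost of one power of $\omega$ each.

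(b) The function $Z=A+B$ satisfies $Z_{xx}=(U+q^2+q_x-\omega^2)Z$, and $i\omega(A-B)=Z_x-qZ$. At a smooth center $r$ is odd in $x$, the functions $N,F,G,H$ are even, $G(0)=1$ and $F(0)=H(0)$. Thus $U+q^2+q_x=l(l+1)/x^2+V$ with $V$ smooth and even.

Following the Bessel function method \cite{Olver}, put $\jmath=2i^{l+1}\omega x\,j_l(\omega x)$ and
\[
Z_h=\sum_{j=0}^h\omega^{-2j}(\mathsf a_j\,\jmath+\mathsf b_j\,\jmath_x),\qquad \mathsf a_0=1,\quad\mathsf b_0=0 .
\]
The higher coefficients vanish at $x=0$ and solve, with a prime now for $d/dx$,
\[
2\mathsf b_{j+1}'=\mathsf a_j''-V\mathsf a_j+\frac{2l(l+1)}x\Big(\frac{\mathsf b_j}x\Big)',\qquad 2\mathsf a_j'=V\mathsf b_j-\mathsf b_j''.
\]
By induction $\mathsf a_j$ is smooth and even, and $\mathsf b_j$ is smooth and odd. The residual of $Z_h$ is $2\omega^{-2h}\mathsf b_{h+1}'\,\jmath$.

Let $\ell(x)=x/(1+|\omega|x)$. The standard bounds \cite{Newton} are $C|\omega\ell|^{l+1}e^{\gamma x}$ for $\jmath$, and $Ce^{\gamma(x-x')}\ell(x)^{l+1}\ell(x')^{-l}$ for the Volterra kernel of the equation with $V=0$. With Gronwall's inequality they give a regular solution that differs from $Z_h$ at $x_a$ by $O(|\omega|^{-2h}e^{\gamma x_a})$. For the derivative the bound has one more power of $|\omega|$.

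Near $x_a$, the vector $\Psi$ built from $Z_h$ is a sum $\Psi^{(+)}+\Psi^{(-)}$. Here $\Psi^{(\pm)}$ is $e^{\pm i\omega x}$ times a polynomial in $1/\omega$, with leading coefficient $(1,0)$ and $(0,(-1)^{l+1})$ respectively. This proves the first claim. Each part solves (\ref{AB}) up to relative order $\omega^{-2h}$. By uniqueness of the formal series, the ratio of $\Psi^{(+)}$ agrees with it to that order. Hence $W(\Psi_1,\Psi^{(+)})=O(|\omega|^{2ax_a-2h})$, while $W(\Psi_1,\Psi^{(-)})=(-1)^{l+1}+O(1/|\omega|)$. It remains to take $h$ large.\epf

\subsection{The surface layer}

For $\mu\ge0$, let $S^\mu$ be the class of functions $\phi(y,\omega)$ on $y>0$ that vanish for $y\ge y_0$ and satisfy
\[
|\phi|\le C(y+|\omega|^{-1})^\mu\quad(y>0),\qquad |\partial_y^j\phi|\le C_jy^{\mu-j}\quad(y\ge|\omega|^{-1},\ j\ge0).
\]
Multiplication by a function that obeys these bounds with $\mu=0$ on $(0,y_0]$ preserves $S^\mu$. Define
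\[
\mathcal I\phi(y)=\int_0^\infty e^{-2i\omega t}\phi(y+t)\,dt .
\]

\begin{lemma}\label{lI}
For $\omega\in\Omega$, the operator $\mathcal I$ maps $S^\mu$ into $\omega^{-1}S^\mu$.
\end{lemma}

\pf We have $|e^{-2i\omega t}|\le1$. For $y\ge1/|\omega|$, integrate by parts $h>\mu+1$ times:
\[
|\mathcal I\phi|\le C\sum_{j<h}|\omega|^{-j-1}y^{\mu-j}+C|\omega|^{-h}y^{\mu-h+1}\le C'|\omega|^{-1}y^\mu .
\]
Since $\mathcal I$ commutes with $\partial_y$, the same argument bounds the derivatives. For smaller $y$, $|\mathcal I\phi(y)|\le|\mathcal I\phi(1/|\omega|)|+\int_0^{1/|\omega|}|\phi|\,dy\le C|\omega|^{-\mu-1}$.\epf

\subsection{Proof of Proposition \ref{prop}}

Let $\chi(y)$ be a smooth cutoff, equal to $1$ near $y=0$ and to $0$ for $y\ge y_0/2$. Put $x_a=T-y_0$. The reference coefficients $q-\chi\delta q$ and $U-\chi\delta U$ join the exterior smoothly, and they agree with the true ones near $x_a$. Let $b_0$ be their outgoing ratio, from Lemma \ref{lsmooth}(a). Let $\Psi_1$ be the solution of the true system with $\Psi_1(x_a)=e^{i\omega x_a}(1,b_0)$, and write its ratio as $b_0+d$.

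\emph{Step 1: the function $d$.} Subtracting the two Riccati equations gives $d=\mathcal I[\Sigma+\mathcal N(d)]$, where
\[
\Sigma=\chi\,\delta q\,(1-b_0^2)-\chi\frac{\delta U}{2i\omega}(1+b_0)^2,\qquad
\mathcal N(d)=-2[qb_0+g(1+b_0)]d-(q+g)d^2 .
\]
Let $\mathcal S=\alpha^2S^{\max(n-1,0)}+S^{n+1}\subset S^0$. By Lemmas \ref{lsurf} and \ref{lsmooth}, $\chi\delta q\in\mathcal S$ and $\Sigma-\chi\delta q\in\omega^{-1}\mathcal S$. Multiplication by $q$, $\omega b_0$ or $\omega g$ preserves $\mathcal S$.

Set $d_0=0$ and $d_{j+1}=\mathcal I[\Sigma+\mathcal N(d_j)]$. By Lemma \ref{lI} and induction, $d_{j+1}-d_j\in\omega^{-2j-1}\mathcal S$. So $d_j$ solves the integral equation up to $O(|\omega|^{-2j-1})$. The kernel is bounded by $1$, and $\mathcal N$ is uniformly Lipschitz on $|d|\le1$. Gronwall's inequality shows that $d$ exists on the whole layer and that $d-d_j=O(|\omega|^{-2j-1})$. In particular $d=O(1/|\omega|)$. Taking $2j+1\ge n+3$, we get
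\[
d|_{y=0}=\mathcal I[\chi\delta q](0)+O\big(\alpha^2|\omega|^{-n-1}+|\omega|^{-n-3}\big).
\]
By Lemma \ref{lI}, the remainder in (\ref{dq}) contributes an error of the same size. For the explicit terms we use $\mathcal I[\chi y^\mu](0)=\Gamma(\mu+1)(2i\omega)^{-\mu-1}$. This holds up to any power of $1/\omega$, as one sees by integrating $(1-\chi)y^\mu$ by parts for $\omega_\Im<0$ and passing to the real axis by continuity.

\emph{Step 2: the reflection coefficient.} By (\ref{jump}), the true outgoing solution has the ratio $b_{out}=(b_0+\kappa_s)/(1+\kappa_sb_0)$ at $T^-$. Define $\mathcal R=b_{out}-b_0-d$ there. For $n\ge1$ we have $\kappa_s=0$ and $F_+=F_-=F$, so
\[
\mathcal R=\rho_0\Gamma(n+1)\Big[\frac{\sigma}{4F(2i\omega)^n}+\frac{4\pi N^2}{(2i\omega)^{n+2}}\Big]+O\big(\alpha^2|\omega|^{-n-1}+|\omega|^{-n-3}\big).
\]
For $n=0$ the first term is replaced by $b_{out}-b_0=\kappa_s+O(\alpha^2/|\omega|)$. By (\ref{jump}) and (\ref{defs}), both cases give the right-hand side of (\ref{cond}).

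\emph{Step 3: matching.} On the layer $q$ is bounded and $b_0+d=O(1/|\omega|)$, so (\ref{AB}) gives $A_1=e^{i\omega x}(1+O(1/|\omega|))$. By Lemma \ref{lsmooth}(b), $W=W(\Psi_1,\Psi_{reg})=(-1)^{l+1}+O(1/|\omega|)$. From (\ref{AB}),
\[
(A_{reg}/A_1)_x=(q+g)\,W/A_1^2 .
\]
By (\ref{dq}), $q$ has bounded variation on the layer, and $|e^{-2i\omega x}|\le1$. The integral of the right-hand side is therefore $O(1/|\omega|)$, and $A_{reg}(T^-)=e^{i\omega T}(1+O(1/|\omega|))$.

A frequency is a QNM if and only if $B_{reg}=b_{out}A_{reg}$ at $T^-$. Since $B_{reg}=(b_0+d)A_{reg}+W/A_1$, this is the equation $W/(A_1A_{reg})=\mathcal R$, which is (\ref{cond}). Both sides are holomorphic in $\omega$. All the estimates use only bounds on the background that, by Appendix \ref{appA}, are uniform along an Einstein branch.\epf

\end{document}
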